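\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\PP{{\mathbb{P}}}
\newcommand\Q{{\mathbb{Q}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\F{{\mathbb{F}}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\Sn{{\mathfrak{S}_n}}
\newcommand\x{{\bf x}}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A stable form of Haiman's conjecture]{A stable form of Haiman's $e$-positivity conjecture}
\author{Claude}
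\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Kazhdan--Lusztig basis element $C'_w$ of the Hecke algebra of $\Sn$ determines a symmetric function $X_w(\x,t)$. These functions include the chromatic quasisymmetric functions of natural unit interval graphs, and Haiman conjectured that all of them are $e$-positive and $e$-unimodal. We prove that both properties hold for every $w$ once each color is split into $k\ge n-1$ shades of weights $1,t,\dots,t^{k-1}$. Haiman's conjecture is the case $k=1$, which we do not settle. The proof gives a single formula for the $e$-basis expansion for all $k$, obtained by counting subsheaves of a trivial bundle on the projective line. We deduce that the equivariant intersection cohomology of every regular semisimple Lusztig variety of type A is a sum of Young permutation modules in each degree. We also deduce that the class polynomials of Kazhdan--Lusztig basis elements have nonnegative coefficients.
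\end{abstract}

\maketitle

\section{Introduction}

The chromatic symmetric function $X_G(\x)$ of Stanley \cite{CSF} enumerates the proper colorings of a graph $G$ according to how often each color is used. Shareshian and Wachs \cite{CQSF} added a variable $t$ that records the ascents of a coloring of a labeled graph, and Ellzey \cite{Ell} carried their function $X_G(\x,t)$ over to directed graphs. We call a symmetric function \emph{$e$-positive} if its coefficients in the elementary basis are nonnegative. A palindromic polynomial $\sum_{j=0}^m a_j(\x)t^j$ is \emph{$e$-unimodal} if $a_{j+1}(\x)-a_j(\x)$ is $e$-positive whenever $j<(m-1)/2$. Our notation for symmetric functions follows \cite{Mac}, and square brackets denote plethystic substitution.

There has been much recent progress on $e$-positivity. Hikita \cite{Hik} proved the Stanley--Stembridge conjecture. The preprint \cite{OAI} proves that $X_G(\x,t)$ is $e$-positive for natural unit interval graphs. Vailaya \cite{Vai} proved the case $t=1$ of Ellzey's conjecture on proper circular arc digraphs.

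Behind the conjectures for unit interval graphs stands a more general one. Let $H_n$ be the Hecke algebra of $\Sn$, with $(T_s-t)(T_s+1)=0$. Let $\chi^\lambda$ be its irreducible characters, and let $P_{v,w}(t)$ be the Kazhdan--Lusztig polynomials. For $w\in\Sn$, put
$$\widetilde C_w=t^{\ell(w)/2}C'_w=\sum_{v\le w}P_{v,w}(t)\,T_v,\qquad
X_w(\x,t)=\sum_{\lambda\vdash n}\chi^\lambda(\widetilde C_w)\,s_{\lambda'}.$$
Clearman, Hyatt, Shelton and Skandera \cite{CHSS} showed that the functions $X_w(\x,t)$ with $w$ avoiding $312$ are the chromatic quasisymmetric functions of natural unit interval graphs.

\begin{conj}[Haiman {\cite[Conjecture 2.1]{Hai}}]\label{haiman}
For every $w\in\Sn$, the palindromic polynomial $X_w(\x,t)$ is $e$-positive and $e$-unimodal.
\end{conj}

Haiman proved the analogous statement for the Schur basis. McNulty verified Conjecture~\ref{haiman} for $n\le10$ \cite{McN1}, and showed that the coefficient of $e_\lambda$ is nonnegative at $t=1$ when $\lambda$ is a hook \cite{McN2}. The graded statement for hooks is proved in \cite{Hook}.

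In this paper we place $X_w(\x,t)$ at the start of a sequence of symmetric functions, and we prove Haiman's assertion for all members of the sequence from an explicit point on. There is no restriction on $w$ or on $\lambda$.

\begin{definition}
For $k\ge1$, let
$$X_w^{(k)}(\x,t)=X_w\big[(1+t+\cdots+t^{k-1})\,\x\big].$$
In other words, each variable $x_i$ is replaced by the $k$ variables $x_i,tx_i,\dots,t^{k-1}x_i$, which we think of as shades of the color $i$. The limit as $k\to\infty$ is the power series $X_w^{(\infty)}(\x,t)=X_w[\x/(1-t)]$.
\end{definition}

\begin{thm}\label{main}
Let $w\in\Sn$ and let $k\ge n-1$ be a positive integer. Then $X^{(k)}_w(\x,t)$ is palindromic with center $(\ell(w)+(k-1)n)/2$, $e$-positive and $e$-unimodal.

More precisely, the coefficient of $e_\lambda$ is nonnegative and unimodal for every positive $k\ge n-\lambda_{\min}$, where $\lambda_{\min}$ is the smallest part of $\lambda$.
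\end{thm}

Since $e_\lambda[(1+t+\cdots+t^{k-1})\x]$ is $e$-positive, the positivity in Theorem~\ref{main} is predicted by Conjecture~\ref{haiman}. It does not follow from Schur positivity. For instance, the same substitution in $s_2$ gives $e_2$ a negative coefficient for every $k$. We stress that the theorem falls short of Conjecture~\ref{haiman}, which is the case $k=1$. Our formula for the coefficients (Theorem~\ref{formula}) is valid for $k=1$ as well, but it can then have negative terms.

The functions $X_w^{(k)}$ have a geometric meaning. Let $s\in\GL_n(\mathbb C)$ be regular semisimple with centralizer $T$, and let $B$ be the group of upper triangular matrices. The \emph{Lusztig variety} of $w$ is
$$Y_w=\{gB\mid g^{-1}sg\in\overline{BwB}\}.$$
Then $\omega X_w(\x,t)$ is the graded Frobenius characteristic of the monodromy action of $\Sn$ on $IH^*(Y_w)$; see \cite{AN1}. It follows that $\omega X_w^{(\infty)}$ is the characteristic of
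$$IH_T^*(Y_w)\cong IH^*(Y_w)\otimes\Q[y_1,\dots,y_n]$$
with the diagonal action. Likewise $\omega X_w^{(k)}$ is the characteristic of its quotient by $y_1^k,\dots,y_n^k$. Letting $k\to\infty$ in Theorem~\ref{main} gives the following.

\begin{cor}\label{equivariant}
For every $w\in\Sn$, each graded piece of $IH_T^*(Y_w)$ is a direct sum of Young permutation modules.
\end{cor}

A second consequence concerns $X_w(\x,t)$ itself. Let $\gamma_\lambda$ be a Coxeter element of the Young subgroup $\mathfrak S_\lambda$. The elements $T_{\gamma_\lambda}$ form a basis of $H_n/[H_n,H_n]$, and the coordinates of each $T_v$ lie in $\Z[t]$ \cite[Chapter 8]{GP}. These coordinates are called \emph{class polynomials}. They often have negative coefficients, but the signs disappear in the Kazhdan--Lusztig basis.

\begin{thm}\label{class}
For every $w\in\Sn$ there are polynomials $a_{\lambda,w}(t)\in\N[t]$ such that
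$$\widetilde C_w\equiv\sum_{\lambda\vdash n}a_{\lambda,w}(t)\,T_{\gamma_\lambda}\pmod{[H_n,H_n]}.$$
\end{thm}

This is a $t$-analog of $p$-positivity. For natural unit interval graphs it is due to Abreu and Nigro \cite{AN3}, who describe the coefficients by increasing forests.

\begin{remark}
Several ideas in the proof come from earlier work. Abreu and Nigro \cite{AN2} proposed attacking Conjecture~\ref{haiman} by forgetting parts of the flag. Hyperbolic localization \cite{Bra} was applied to Kazhdan--Lusztig polynomials by Billey and Braden \cite{BB}, and to hook shapes by McNulty \cite{McN2}. Its relation to constant terms on moduli of bundles is the subject of \cite{DG}, and our recursion is modeled on the Wakimoto filtration of central sheaves \cite{AB}. Counts of parabolic bundles on $\PP^1$ were used to study symmetric functions by Mellit \cite{Mel}. What we add is a count that computes $X_w^{(k)}$ and in which forgetting one vector contributes a single factor $e_d$, together with the degree estimate in Proposition~\ref{pure}.
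\end{remark}

\section{Subsheaves of a Trivial Bundle}\label{sheaves}

Fix $n$ and $k\ge1$. We work over a finite field $\F_{q_0}$ with $q_0>n$, and $q=q_0^N$ always denotes a power of $q_0$. Let $\OO$ be the structure sheaf of $\PP^1$, and let $z$ be the coordinate on $\PP^1$. Let $\eps_1,\dots,\eps_r$ be the standard basis of $\OO^r$. We regard $\OO^{r-1}$ as the span of the first $r-1$ basis vectors.

Let $Q_{r,m}$ be the variety of subsheaves $E\subset\OO^r$ such that $\OO^r/E$ has length $m$ and is supported away from $0$ and $\infty$. For $r\ge1$ this open subset of a Quot scheme is smooth and irreducible of dimension $rm$. The variety $Q_{0,m}$ is a point if $m=0$ and is empty otherwise. We identify $Q_{1,d}$ with the variety of effective divisors of degree $d$ on $\PP^1\setminus\{0,\infty\}$.

A global section of $E$ is a constant vector that maps to zero in $\OO^r/E$. Thus we have open subsets
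$$Q^0_{r,m}=\{E\mid H^0(E)=0\}\ \subset\ Q^+_{r,m}=\{E\mid H^0(E\cap\OO^{r-1})=0\}.$$
Both are stable under the upper triangular group $B_r\subset\GL_r$. For $r\ge1$, the set $Q^0_{r,m}$ is nonempty exactly when $m\ge r$.

A \emph{flagged bundle} is a vector bundle on $\PP^1$ with complete flags in its fibers at $0$ and $\infty$. Every $E\in Q_{r,m}$ agrees with $\OO^r$ at these two points, so the standard flag makes it a flagged bundle.

\begin{lemma}\label{smooth}
The map from $Q^+_{r,m}$ to the stack of flagged bundles is smooth, and its fibers are open subsets of vector spaces.
\end{lemma}

\begin{proof}
For a flagged bundle $E$, let $\mathcal H$ be the sheaf of homomorphisms $E\to\OO^r$ that carry both flags into the standard flag. Then $\mathcal H=\bigoplus_{a=1}^r\mathcal H_a$, where $\mathcal H_a\subset E^\vee$ consists of the functionals that kill the $(a-1)$-dimensional subspaces of both flags. By Serre duality, $H^1(\mathcal H_a)$ is dual to the space of sections of $E$ whose values at $0$ and $\infty$ lie in these two subspaces.

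If $E\subset\OO^r$, such a section is a constant vector in $E\cap\OO^{r-1}$. Hence $H^1(\mathcal H)=0$ for $E\in Q^+_{r,m}$. Over the open substack where $H^1(\mathcal H)=0$, the spaces $H^0(\mathcal H)$ form a vector bundle, and $Q^+_{r,m}$ is an open subset of its total space.
\end{proof}

By the Birkhoff decomposition, every flagged bundle is a direct sum of line bundles with two coordinate flags. So the isomorphism type divides $Q^+_{r,m}$ into finitely many \emph{strata}. By Lemma~\ref{smooth}, the strata are smooth and geometrically irreducible, and the closure of a stratum is a union of strata. We enlarge $q_0$ so that every stratum with $r,m\le n$ has a rational point. Let $\mathcal X_{r,m}$ be the set of strata contained in $Q^0_{r,m}$. These strata cover $Q^0_{r,m}$.

For $x\in\mathcal X_{r,m}$, let $K_x$ be the $\ell$-adic intersection complex of the closure of $x$ in $Q^+_{r,m}$, normalized to be the constant sheaf in degree $0$ along $x$. It is $B_r$-equivariant and pure of weight $0$, and its Verdier dual is $K_x[2\dim x](\dim x)$.

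Let $\varphi_x$ be the Frobenius trace function of $K_x$ on $Q^+_{r,m}(\F_q)$. By Lemma~\ref{smooth}, $K_x$ is pulled back from the stack of flagged bundles. The automorphism group of a flagged bundle is connected, since it is the unit group of an algebra. By Lang's theorem, $\varphi_x$ is therefore constant on the $\F_q$-points of each stratum.

Now let $f\in\F_q[z]$ be monic and squarefree of degree $m$, with $f(0)\ne0$. Put $R_f=\F_q[z]/(f)$. An \emph{$f$-pair of rank $r$} is a pair $(E,\xi)$ such that
$$E\in Q_{r,m}(\F_q),\qquad \OO^r/E\cong R_f,\qquad \xi\in\Hom(\OO^r/E,\,R_f^k).$$
An $f$-pair determines vectors $v_a=\xi(\eps_a)\in R_f^k$ for $1\le a\le r$.

\begin{definition}
For a function $\varphi$ on $Q^0_{r,m}(\F_q)$, let
$$N_r(\varphi,f)=\frac1{|B_r(\F_q)|}\sum_{(E,\xi)}\varphi(E).$$
The sum is over the $f$-pairs of rank $r$ for which $v_1,\dots,v_r$ are linearly independent over $\F_q$. This condition forces $E\in Q^0_{r,m}$.
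\end{definition}

Consider the case $r=m=n$. If $E\in Q^0_{n,n}$, then $\eps_1,\dots,\eps_n$ map to a basis of $H^0(\OO^n/E)$, and $z$ acts in this basis by an invertible matrix $s$. This identifies $Q^0_{n,n}$ with $\GL_n$, the subsheaf $E$ being the image of $z-s\colon\OO(-1)^n\to\OO^n$. The two flags of $E$ become the standard flag and its image under $s^{-1}$. So the strata are the cells $B_nwB_n$, of dimension $\ell(w)+\binom{n+1}2$. We write $\varphi_w$ for the corresponding trace function. By \cite{KL}, its value on $B_nvB_n$ is $P_{v,w}(q)$.

\begin{prop}\label{count}
Suppose that the degrees of the irreducible factors of $f$ form the partition $\mu\vdash n$. Then
$$N_n(\varphi_w,f)=\big\langle\omega X_w^{(k)}(\x,q),\,p_\mu\big\rangle.$$
\end{prop}

\begin{proof}
Fix $s\in\GL_n(\F_q)$ with characteristic polynomial $f$. The subsheaves that contribute correspond to the conjugates of $s$, and the centralizer of $s$ has order $\prod_i(q^{\mu_i}-1)$. For each such subsheaf, $v_1,\dots,v_n$ are independent exactly when $\xi$ is injective. This leaves $\prod_i(q^{k\mu_i}-1)$ choices of $\xi$. Therefore
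$$N_n(\varphi_w,f)=\prod_i\frac{q^{k\mu_i}-1}{q^{\mu_i}-1}\ \sum_{gB_n}\varphi_w(g^{-1}sg).$$

The last sum is the trace of $(s,\widetilde C_w)$ on the space of functions on complete flags in $\F_q^n$. As a bimodule, this space is the sum over $\lambda$ of the unipotent representation indexed by $\lambda$ tensored with the $H_n$-module indexed by $\lambda$. The unipotent character takes the value $\langle s_\lambda,p_\mu\rangle$ at $s$ \cite[Chapter IV]{Mac}. So the sum equals $\langle\omega X_w(\x,q),p_\mu\rangle$. Finally, passing from $X_w$ to $X_w^{(k)}$ multiplies each $p_j$ by $(t^{kj}-1)/(t^j-1)$.
\end{proof}

\section{Constant Terms}\label{constant}

In this section we lower the rank by one. Fix $r\ge1$, and let $\mathbb G_m$ act on $Q^+_{r,m}$ by scaling $\eps_r$. The fixed points are the sums $E'\oplus\OO(-D)\eps_r$ with $H^0(E')=0$. So the components of the fixed locus are the nonempty varieties among
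$$Z_d=Q^0_{r-1,m-d}\times Q_{1,d},\qquad 0\le d\le m.$$
The attracting and repelling sets of $Z_d$ are vector bundles $p_\pm\colon Z_d^\pm\to Z_d$, with inclusions $\iota_\pm\colon Z_d^\pm\to Q^+_{r,m}$. Their fibers over $(E',D)$ are as follows.
\begin{itemize}
\item The fiber of $Z_d^+$ consists of the $E$ that meet $\OO^{r-1}$ in $E'$ and project onto $\OO(-D)\eps_r$. It is $\Hom(\OO(-D),\OO^{r-1}/E')$, of dimension $m-d$.
\item The fiber of $Z_d^-$ consists of the $E$ that meet $\OO\eps_r$ in $\OO(-D)\eps_r$ and project onto $E'$. It is $\Hom(E',\OO_D)$, of dimension $(r-1)d$.
\end{itemize}
In both cases $E\cap\OO^{r-1}\subset E'$, so the whole fiber lies in $Q^+_{r,m}$. For $x\in\mathcal X_{r,m}$, define
$$C_d^\pm\varphi_x(E',D)=\sum_{E\in p_\pm^{-1}(E',D)(\F_q)}\varphi_x(E).$$

\begin{lemma}\label{invariance}
The numbers $C_d^\pm\varphi_x(E',D)$ depend on $(E',D)$ only through the stratum of $E'$. In particular, they do not depend on $D$.
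\end{lemma}

\begin{proof}
A point of the fiber of $Z_d^+$ is an extension of $\OO(-D)$ by $E'$, and the proper subspaces in its flags are those of $E'$. So its isomorphism type is determined by its class in $\Ext^1(\OO(-D),E')$. The class is given by the connecting map
$$\Hom(\OO(-D),\OO^{r-1}/E')\longrightarrow\Ext^1(\OO(-D),E').$$
This map is onto because $\Ext^1(\OO(-D),\OO^{r-1})=0$. Thus $C_d^+\varphi_x$ is $q^{m-d}$ times the average of $\varphi_x$ over $\Ext^1(\OO(-d),E')$. This average depends only on the flagged bundle $E'$.

A point $h\in\Hom(E',\OO_D)$ of the fiber of $Z_d^-$ is the subsheaf
$$E=\{(a,b)\in E'\oplus\OO\mid b|_D=h(a)\}.$$
Let $S$ be the divisor $0+\infty$, and let $E^\flat\subset E$ be defined by $b\in\OO(-S)$. Then $E^\flat$ is an extension of $E'$ by $\OO(-D-S)$, and $E$ is its pushout to $\OO(-D)$. At $0$ and at $\infty$, the hyperplane in the flag of $E$ is the image of the fiber of $E^\flat$, and it maps isomorphically to the fiber of $E'$. So the class of $E^\flat$ determines the flagged bundle $E$.

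This class is the image of $h$ under the connecting map
$$\Hom(E',\OO_D)\longrightarrow\Ext^1(E',\OO(-D-S)).$$
This map is onto because $\Ext^1(E',\OO(-S))\cong H^0(E')^*=0$. Thus $C_d^-\varphi_x$ is $q^{(r-1)d}$ times an average over $\Ext^1(E',\OO(-d-2))$, which again depends only on the flagged bundle $E'$.
\end{proof}

We may therefore regard $C_d^\pm\varphi_x$ as functions on $Q^0_{r-1,m-d}(\F_q)$.

\begin{prop}\label{recursion}
For $x\in\mathcal X_{r,m}$ we have
$$N_r(\varphi_x,f)=\sum_{d=0}^m\ \sum_{\substack{g\mid f\\ \deg g=d}}
N_{r-1}\left(\frac{q^{kd}\,C_d^+\varphi_x-q^{r-1}\,C_d^-\varphi_x}{q^{r-1}(q-1)},\ \frac fg\right),$$
where $g$ runs over monic divisors of $f$.
\end{prop}

\begin{proof}
Let $I$ be the sum of $\varphi_x(E)$ over the $f$-pairs of rank $r$ with $v_1,\dots,v_{r-1}$ independent. All these pairs have $E\in Q^+_{r,m}$. Let $I_0$ be the part of the sum in which $v_r=0$.

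Let $U\subset B_r$ be the group of maps that fix $\OO^{r-1}$ pointwise and send $\eps_r$ to $\eps_r+c$, where $c$ is a constant vector of $\OO^{r-1}$. This group preserves $\varphi_x$ and $v_1,\dots,v_{r-1}$, and it translates $v_r$ by the span of these vectors. So the pairs with $v_1,\dots,v_r$ dependent contribute $q^{r-1}I_0$ to $I$, and
$$N_r(\varphi_x,f)=\frac{I-q^{r-1}I_0}{q^{r-1}(q-1)\,|B_{r-1}(\F_q)|}.$$

For a divisor $g$ of $f$, of degree $d$, write $\xi=(\xi',\xi'')$ according to $R_f=R_{f/g}\times R_g$. We compute $I$ and $I_0$ using different choices of $g$.

For $I$, let $g$ be the product of the irreducible factors of $f$ at which $\eps_1,\dots,\eps_{r-1}$ all vanish in $\OO^r/E$. Let $E'=E\cap\OO^{r-1}$. Then $(E',\xi')$ is an $(f/g)$-pair with the same vectors $v_1,\dots,v_{r-1}$. Given $g$ and this pair, $E$ is an arbitrary point of the fiber of $Z_d^+$, and there are $q^{kd}$ choices of $\xi''$. Hence
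$$I=|B_{r-1}(\F_q)|\sum_g q^{kd}N_{r-1}(C_d^+\varphi_x,f/g).$$

For $I_0$, let $g$ be the product of the irreducible factors at which $\eps_r$ does not vanish in $\OO^r/E$. Let $E'$ be the projection of $E$ to $\OO^{r-1}$. Now $v_r=0$ holds exactly when $\xi''=0$. In that case $(E',\xi')$ is again an $(f/g)$-pair with the same vectors $v_1,\dots,v_{r-1}$. Given $g$ and this pair, $E$ is an arbitrary point of the fiber of $Z_d^-$. Hence
$$I_0=|B_{r-1}(\F_q)|\sum_g N_{r-1}(C_d^-\varphi_x,f/g).\qedhere$$
\end{proof}

To analyze $C_d^\pm\varphi_x$ we use three known results.
\begin{itemize}
\item[(A)] If $K$ is a $\mathbb G_m$-equivariant complex on a normal variety, then $p_{+!}\iota_+^*K\cong p_{-*}\iota_-^!K$. This complex is pure of weight $0$ if $K$ is \cite{Bra}.
\item[(B)] The $j$th perverse cohomology sheaf of a complex that is pure of weight $0$ is pure of weight $j$ \cite[5.4.4]{BBD}.
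\item[(C)] The class of a complex in the Grothendieck group is determined by its trace functions over all finite extensions of $\F_{q_0}$ \cite[1.1.2]{Lau}.
\end{itemize}

\begin{prop}\label{pure}
For $x\in\mathcal X_{r,m}$ and $0\le d\le m$ there is a finite multiset $M_d(x)$ of pairs $(y,\alpha)$, where $y\in\mathcal X_{r-1,m-d}$ and $\alpha$ is a Weil number, with the following properties. Write $i$ for the weight of $\alpha$, and put $b=\dim x-\dim y-d$. Then for every $q=q_0^N$,
\begin{equation}\label{ct}
C_d^+\varphi_x=\sum_{(y,\alpha)}(-1)^i\alpha^N\varphi_y,\qquad
C_d^-\varphi_x=\sum_{(y,\alpha)}(-1)^iq^{b}\alpha^{-N}\varphi_y.
\end{equation}
Moreover, the integer $\delta=b-i+r-1$ satisfies
\begin{equation}\label{bound}
\delta\le(r-1)d.
\end{equation}
\end{prop}

\begin{proof}
Put $K^\pm=p_{\pm!}\iota_\pm^*K_x$. The trace function of $K^\pm$ is $C_d^\pm\varphi_x$. We also write $K_y$ for the pullback of $K_y$ to $Z_d$, so that $K_y[\dim y+d]$ is a geometrically simple perverse sheaf.

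By Lemma~\ref{invariance}, the trace functions of $K^+$ are constant on each set $y\times Q_{1,d}$. Their values there are given by the stalk at a rational point. The same is true of the complexes $K_y$, whose stalks are unitriangular with respect to the closure order. By (C), the class of $K^+$ is therefore an integer combination of classes $K_y\otimes\alpha$, where $\alpha$ stands for a line on which Frobenius acts by $\alpha$.

By (A) and (B), different perverse cohomology sheaves of $K^+$ have different weights. So no simple constituent cancels in the class of $K^+$. It follows that this class is a sum of classes $K_y\otimes\alpha[-i]$ with $\alpha$ of weight $i$, one for each simple constituent. These terms define $M_d(x)$ and give the first formula in \eqref{ct}.

By (A) and Verdier duality, $K^-\cong\mathbb D(K^+)[-2\dim x](-\dim x)$. So the corresponding terms of $K^-$ are
$$K_y\otimes\alpha^{-1}[i-2b](-b).$$
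This gives the second formula. The displayed term lies in perverse degree
$$(\dim y+d)+2b-i=\dim x+b-i.$$

It remains to bound this degree. Let $Z^\circ\subset Z_d$ be the open set where $D$ is disjoint from the support of $\OO^{r-1}/E'$. It meets every $y\times Q_{1,d}$. We claim that the action map
$$a\colon U\times p_-^{-1}(Z^\circ)\longrightarrow Q^+_{r,m}$$
has finite fibers.

Indeed, the image $E$ leaves finitely many choices for $D$, since $D$ is part of the support of $\OO^r/E$. Suppose that $(c_1,E_1)$ and $(c_2,E_2)$ have image $E$ and the same divisor $D$. Then $E$ contains $\OO(-D)(\eps_r+c_j)$ for $j=1,2$. Hence
$$\OO(-D)(c_1-c_2)\subset E\cap\OO^{r-1}=E_1\cap\OO^{r-1}\subset E_1',$$
where $E_1'$ is the projection of $E_1$. As $D$ avoids the support of $\OO^{r-1}/E'_1$, we get $c_1-c_2\in H^0(E_1')=0$. This proves the claim.

Pullback along a map with finite fibers does not increase dimensions of supports. So $a^*K_x$ lies in perverse degrees at most $\dim x$. By equivariance, $a^*K_x$ is also the pullback of $\iota_-^*K_x$ along the second projection, which is smooth of relative dimension $r-1$. Therefore, over $Z^\circ$, the complex $\iota_-^*K_x$ lies in perverse degrees at most $\dim x-(r-1)$.

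The fibers of $p_-$ have dimension $(r-1)d$, so $p_{-!}$ raises this bound by at most $(r-1)d$ \cite[4.2.4]{BBD}. We conclude that $b-i\le(r-1)d-(r-1)$, which is \eqref{bound}.
\end{proof}

\section{Expansion in the Elementary Symmetric Function Basis}\label{elementary}

A \emph{path} from $w\in\Sn$ is obtained as follows. Start with the stratum $x_n=B_nwB_n$ in $\mathcal X_{n,n}$. For $r=n,n-1,\dots,1$, choose an integer $d_r\ge0$ and an element $(x_{r-1},\alpha_r)$ of the multiset $M_{d_r}(x_r)$. Let $i_r$, $b_r$ and $\delta_r$ be the integers attached to this element in Proposition~\ref{pure}.

The finite multiset $\mathcal P_w$ of paths from $w$ does not depend on $k$. The last stratum of a path is the point $Q_{0,0}$, and $x_r\in\mathcal X_{r,\,d_1+\cdots+d_r}$ for every $r$. So every path satisfies
\begin{equation}\label{path}
d_1+\cdots+d_n=n,\qquad d_1+\cdots+d_r\ge r,\qquad \delta_r\le(r-1)d_r.
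\end{equation}

For any integer $j$, let
$$\{j\}=\frac{t^{j/2}-t^{-j/2}}{t^{1/2}-t^{-1/2}}.$$

\begin{thm}\label{formula}
For every $w\in\Sn$ and every $k\ge1$,
$$X_w^{(k)}(\x,t)=t^{(\ell(w)+(k-1)n)/2}\sum_{\mathcal P_w}\ \prod_{r=1}^n\{kd_r-\delta_r\}\,e_{d_r}.$$
\end{thm}

\begin{proof}
Let $\mu\vdash n$. Since $q>n$, there is a polynomial $f$ as in Proposition~\ref{count}. Apply Propositions~\ref{recursion} and~\ref{pure} to $N_n(\varphi_w,f)$ a total of $n$ times. The number of factorizations $f=g_1\cdots g_n$ into monic polynomials with $\deg g_r=d_r$ is $\langle h_{d_1}\cdots h_{d_n},p_\mu\rangle$. As $\mu$ is arbitrary, we obtain
$$\omega X_w^{(k)}(\x,q)\prod_{r=1}^nq^{r-1}(q-1)
=\sum_{\mathcal P_w}\prod_{r=1}^n(-1)^{i_r}\big(q^{kd_r}\alpha_r^N-q^{r-1+b_r}\alpha_r^{-N}\big)h_{d_r}.$$

Take the coefficient of any $h_\lambda$. Each side is then an integer combination of functions $N\mapsto\beta^N$, where $\beta$ is a Weil number. Distinct numbers $\beta$ give linearly independent functions. So the identity remains true if we replace each $\beta^N$ by $(-u)^{\operatorname{weight}(\beta)}$, with $u$ an indeterminate. This replacement is multiplicative. It sends $q$ to $u^2$ and $(-1)^{i_r}\alpha_r^{\pm N}$ to $u^{\pm i_r}$.

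After dividing, the $r$th numerical factor becomes
$$\frac{u^{2kd_r+i_r}-u^{2(r-1+b_r)-i_r}}{u^{2r-2}(u^2-1)}
=u^{kd_r+b_r-r}\,\frac{u^{kd_r-\delta_r}-u^{-(kd_r-\delta_r)}}{u-u^{-1}}.$$
The sum of the $b_r$ telescopes to $\dim x_n-n=\ell(w)+\binom{n+1}2-n$. Hence
$$\sum_{r=1}^n(kd_r+b_r-r)=\ell(w)+(k-1)n$$
for every path. Put $u=t^{1/2}$ and apply $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Palindromicity is clear from Theorem~\ref{formula}. Let $k\ge n-\lambda_{\min}$, and consider a path whose nonzero $d_r$ are the parts of $\lambda$.

If $d_r=0$, then $kd_r-\delta_r\ge0$ by \eqref{path}. If $d_r>0$, then
$$r-1\le d_1+\cdots+d_{r-1}\le n-d_r\le k,$$
and so $kd_r-\delta_r\ge(k-r+1)d_r\ge0$.

By the Clebsch--Gordan rule, a product of factors $\{j\}$ with $j\ge0$ is a sum of terms $\{j\}$ with $j\ge1$. Thus the coefficient of $e_\lambda$ is a sum of terms $t^{(\ell(w)+(k-1)n)/2}\{j\}$ with $j\ge1$. The sum is a polynomial in $t$ and nothing cancels, so each term is a polynomial in $t$. The terms are nonnegative, unimodal and palindromic with a common center. The same is therefore true of their sum.
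\end{proof}

\begin{example}\label{longest}
Let $w$ be the longest permutation, so that $X_w(\x,t)$ is the chromatic quasisymmetric function of the complete graph. Every stratum on a path is then dense, and every $K_x$ is a constant sheaf. When $Z_d$ is nonempty, $M_d(x)$ has one element, with $i=2(m-d)$ and $b=m-d+(r-1)d$. So there is one path for each sequence $(d_1,\dots,d_n)$ satisfying the first two conditions in \eqref{path}, and
$$\delta_r=(r-1)(d_r+1)-(d_1+\cdots+d_{r-1}).$$

For $n=3$ the sequences are $300$, $210$, $201$, $120$ and $111$. In this order, they give
\begin{align*}
t^{-3k/2}X^{(k)}_{321}(\x,t)={}&\{3k\}\{2\}\,e_3\\
&+\big(\{2k\}\{k\}+\{2k\}\{k-2\}+\{k\}\{2k-2\}\big)\,e_{21}\\
&+\{k\}\{k-1\}\{k-2\}\,e_{111}.
\end{align*}
Every term is nonnegative for $k\ge2$. For $k=1$, the term of $201$ is negative and cancels the term of $210$. A proof of Conjecture~\ref{haiman} from Theorem~\ref{formula} would have to account for such cancellations.
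\end{example}

\section{Expansion in a $t$-Analog of the Power Sum Basis}\label{power}

Let $\rho_j=h_j[(t-1)\x]/(t-1)$, and let $\rho_\lambda=\prod_i\rho_{\lambda_i}$. These functions form a basis over $\Q(t)$, and $\rho_\lambda$ becomes $p_\lambda$ at $t=1$. Ram's formula \cite{Ram} states that
$$\sum_{\nu\vdash n}\chi^\nu(T_{\gamma_\lambda})\,s_\nu=\rho_\lambda.$$
So the coordinates $a_{\lambda,w}(t)\in\Z[t]$ of $\widetilde C_w$ in $H_n/[H_n,H_n]$ are determined by
$$\omega X_w(\x,t)=\sum_{\lambda\vdash n}a_{\lambda,w}(t)\,\rho_\lambda.$$
Let $\mathcal P_{w,\lambda}$ consist of the paths from $w$ whose nonzero $d_r$ are the parts of $\lambda$, in any order. Write $l(\lambda)$ for the number of parts of $\lambda$.

\begin{prop}\label{classformula}
For every $w\in\Sn$ and $\lambda\vdash n$,
$$a_{\lambda,w}(t)=t^{(\ell(w)-n+l(\lambda))/2}\sum_{\mathcal P_{w,\lambda}}\ \prod_{r:\,d_r>0}t^{-\delta_r/2}\prod_{r:\,d_r=0}\{-\delta_r\}.$$
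\end{prop}

\begin{proof}
If $d>0$, then
$$t^{kd/2}\{kd-\delta\}=t^{(\delta+1)/2}\,\frac{1-t^{kd-\delta}}{1-t},$$
which tends to $t^{(\delta+1)/2}/(1-t)$ as $k\to\infty$. So Theorem~\ref{formula} gives
$$\omega X_w^{(\infty)}(\x,t)=\sum_{\lambda\vdash n}\frac{c_\lambda(t)}{(1-t)^{l(\lambda)}}\,h_\lambda,$$
where $c_\lambda(t)$ is the expression in the proposition with $t^{\delta_r/2}$ in place of $t^{-\delta_r/2}$.

Substituting $(1-t)\x$ for $\x$ turns the left side into $\omega X_w(\x,t)$. Now replace $t$ by $t^{-1}$, and use the identities
$$X_w(\x,t)=t^{\ell(w)}X_w(\x,t^{-1}),\qquad
\frac{h_j[(1-t^{-1})\x]}{1-t^{-1}}=t^{1-j}\rho_j.$$
We find that $a_{\lambda,w}(t)=t^{\ell(w)-n+l(\lambda)}c_\lambda(t^{-1})$, as claimed.
\end{proof}

By \eqref{path} we have $-\delta_r\ge0$ whenever $d_r=0$. So every term in Proposition~\ref{classformula} has nonnegative coefficients, and Theorem~\ref{class} follows.

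\begin{example}
For $w=321$, the five paths of Example~\ref{longest} give
$$a_{3,w}=1+t,\qquad a_{21,w}=t+1+1,\qquad a_{111,w}=1.$$
This agrees with a direct computation. Here $\widetilde C_w$ is the sum of all six elements $T_v$, and $T_{321}\equiv(t-1)T_{\gamma_3}+t\,T_{\gamma_{21}}$ modulo commutators.
\end{example}

\begin{thebibliography}{CHSS16}

\bibitem[AN21]{AN3} A. Abreu and A. Nigro, \emph{A symmetric function of increasing forests}, Forum Math. Sigma \textbf{9} (2021), e35.

\bibitem[AN22a]{AN1} A. Abreu and A. Nigro, \emph{A geometric approach to characters of Hecke algebras}, preprint, 2022; published in J. Reine Angew. Math.

\bibitem[AN22b]{AN2} A. Abreu and A. Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, preprint, 2022.

\bibitem[AB09]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009), 135--183.

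\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BB03]{BB} S. Billey and T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem[Bra03]{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[CHSS16]{CHSS} S. Clearman, M. Hyatt, B. Shelton and M. Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. \textbf{23} (2016), no.~2, Paper 2.7.

\bibitem[DG16]{DG} V. Drinfeld and D. Gaitsgory, \emph{Geometric constant term functor(s)}, Selecta Math. (N.S.) \textbf{22} (2016), 1881--1951.

\bibitem[Ell17]{Ell} B. Ellzey, \emph{Chromatic quasisymmetric functions of directed graphs}, arXiv:1612.04786.

\bibitem[GP00]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

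\bibitem[Hai93]{Hai} M. Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem[Hik24]{Hik} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[Hook26]{Hook} \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem[KL80]{KL} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem[Lau87]{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[McN26a]{McN1} K. McNulty, \emph{Haiman's conjecture for $n\le10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

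\bibitem[McN26b]{McN2} K. McNulty, \emph{Hook monomial immanants are Kazhdan--Lusztig positive}, arXiv:2610.39021.

\bibitem[Mel20]{Mel} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. (2) \textbf{192} (2020), 165--228.

\bibitem[Ope26]{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Ram91]{Ram} A. Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. \textbf{106} (1991), 461--488.

\bibitem[SW16]{CQSF} J. Shareshian and M. L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem[Sta95]{CSF} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem[Vai26]{Vai} A. Vailaya, \emph{Proper circular arc graphs are $e$-positive}, arXiv:2609.33124.

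\end{thebibliography}

\end{document}
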